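\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Lex}{\mathbf{e}}
\newcommand{\br}{\mathbf{b}}
\newcommand{\Hex}{H_{\mathrm{ex}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title[Large deviations for the excursion of a L\'evy process]{Large deviation principles for the normalized excursion of a general L\'evy process}
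\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the L\'evy processes whose normalized excursion satisfies a large deviation principle with a nondegenerate good rate function in the Skorokhod M1$'$ topology. They are those whose jumps have a single sign and whose Laplace exponent varies regularly at infinity with index in $(1,2]$. This extends a theorem of Dort, Goldschmidt and Miermont on stable processes. For one-sided processes without regular variation, we prove upper and lower bounds that are uniform over all events. We also settle the case of the J1 topology, which was open for stable processes. There the full principle fails as soon as the process jumps. A weak principle holds under an explicit necessary and sufficient condition, and it then becomes a full principle in the completion of the Skorokhod distance.
\end{abstract}

\maketitle

\section{Introduction}

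Let $X=(X_t,t\ge0)$ be a real L\'evy process started from $0$, with Gaussian coefficient $\sigma^2$ and L\'evy measure $\Pi$. When $X$ has no negative jumps, we write
\[
\bE[\exp(-\lambda X_t)]=\exp(t\psi(\lambda)),\qquad \psi^*(x)=\sup_{\lambda\ge0}\big(\lambda x-\psi(\lambda)\big),\qquad \lambda,t,x\ge0 .
\]
We ask when $\eps\Lex$ satisfies a large deviation principle (LDP) as $\eps\dn0$, where $\Lex$ is the normalized excursion of $X$.

For Brownian motion, the answer is an analogue of Schilder's theorem; see Serlet \cite{Serlet}, and Le Gall \cite[Theorem 3]{LeGall}, who derives it from the Vervaat transformation. The closest earlier work is that of Dort, Goldschmidt and Miermont \cite{DGM}, who treated $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha<2$. They obtained an LDP in a variant M1$'$ of Skorokhod's M1 topology, with a rate function that charges only the decreasing part of the path. Their proof uses scaling and precise estimates for the stable densities and entrance law. They expected the result to extend to many more L\'evy processes. They also left open whether $\eps\Lex$ satisfies a full or a weak LDP in the J1 topology, and whether the unconditioned process satisfies a weak LDP in either topology.

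Such topological questions are familiar for unconditioned processes over long time intervals, starting with the work of Lynch and Sethuraman \cite{LS} under Cram\'er's condition. To deal with rate functions that are not good, Borovkov and Mogul'ski\u{\i} \cite{BM} introduced upper bounds in which the closure of a set is replaced by its shrinking neighborhoods. Vysotsky \cite{Vys} showed how such bounds give standard LDPs in complete metric spaces. For Weibull jumps, Bazhba, Blanchet, Rhee and Zwart \cite{BBRZ} proved that the LDP holds in M1$'$ and fails in J1. These results do not apply to our regime, in which time is fixed and the paths have unbounded variation. As for one-dimensional marginals, sharp density estimates for processes without negative jumps are known under scaling conditions on $\psi''$; see Le\.zaj \cite{Lez}.

We answer the above questions of \cite{DGM} and find the exact class of processes to which its main theorem extends. The asymmetry between going up and going down turns out to require neither scaling nor heavy tails. In the absence of negative jumps, a descent of size $x$ in unit time has logarithmic cost $\psi^*(x)$, which grows at least like $x^2$. If $\Pi\ne0$, an ascent of size $x$ can be made with $O(x)$ jumps of bounded size, at cost $O(x\log x)$. Ascents are therefore always free at the relevant speed.

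\subsection{Main results}

We call $X$ \emph{admissible} if it satisfies the two standard hypotheses under which its normalized excursion $\Lex$ is defined (see \cite{UB} and Section \ref{sec:bridges}):
\begin{itemize}
\item[(K)] $\int_\R|\bE[e^{iuX_t}]|\dd u<\infty$ for every $t>0$;
\item[(R)] $0$ is regular for both $(-\infty,0)$ and $(0,\infty)$.
\end{itemize}
Let $\D$ be the space of c\`adl\`ag functions on $[0,1]$, with the convention $f(0-)=0$. We write $\Delta f(t)=f(t)-f(t-)$ and $\|f\|=\sup|f|$. The distances $\dist$ and $d_J$, which induce the M1$'$ and J1 topologies, are recalled in Section \ref{sec:top}.

\begin{definition}
A \emph{rate function} on a metric space is a lower semicontinuous function $\cJ$ with values in $[0,\infty]$. It is \emph{good} if its level sets $\{\cJ\le c\}$ are compact, and \emph{nondegenerate} if it takes at least one value in $(0,\infty)$. A family $(Z_\eps)$ satisfies the \emph{LDP} with speed $v(\eps)\to\infty$ and rate function $\cJ$ if
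\[
\liminf_{\eps\dn0}\frac{\log\bP(Z_\eps\in O)}{v(\eps)}\ge-\inf_O\cJ,\qquad
\limsup_{\eps\dn0}\frac{\log\bP(Z_\eps\in F)}{v(\eps)}\le-\inf_F\cJ
\]
for all open sets $O$ and closed sets $F$. In a \emph{weak LDP}, the second bound is required only for compact $F$.
\end{definition}

Let $H$ be the set of $f\in\D$ for which there is a nondecreasing absolutely continuous $w$, with $w(0)=0$, such that $f+w$ is nonnegative and nondecreasing. The smallest such $w$ is the negative variation $f_\dn$ of $f$, and every other one satisfies $w'\ge f_\dn'$ a.e. We put $f_\up=f+f_\dn$ and
\[
\Hex=\{f\in H:\ f\ge0,\ f(1)=0\}.
\]
For $\alpha\in(1,2]$ and $\alpha'=\alpha/(\alpha-1)$, let
\[
\En(f)=\begin{cases}\int_0^1f_\dn'(s)^{\alpha'}\dd s&\text{if }f\in H,\\ \infty&\text{otherwise,}\end{cases}
\qquad
I(f)=\begin{cases}\En(f)&\text{if }f\in \Hex,\\ \infty&\text{otherwise.}\end{cases}
\]
Our first result concerns the following class of processes.
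\begin{itemize}
\item[(RV)] $X$ has no negative jumps, $\Pi\neq0$, and $\psi$ varies regularly at infinity with index $\alpha\in(1,2]$.
\end{itemize}

\begin{theorem}[LDP for the normalized excursion]\label{thm:ldp}
Assume \textup{(RV)}. Then $X$ is admissible, and $\eps\Lex$ satisfies the LDP in $(\D,\dist)$ with speed $\psi^*(1/\eps)$ and good rate function $I$.
\end{theorem}

For $\psi(\lambda)=\lambda^\alpha$ we have $\psi^*(x)=(\alpha-1)(x/\alpha)^{\alpha'}$, and we recover \cite[Theorem 1.2]{DGM}. Hypothesis (RV) puts no restriction on the tail of $\Pi$ at infinity. It covers tempered and truncated stable processes, processes with infinite mean, and the sum of a Brownian motion and a Poisson process. The next theorem shows that the class cannot be enlarged, except by symmetry and by Brownian motion itself, even if jumps of both signs are allowed.

\begin{theorem}[Characterization]\label{thm:char}
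Let $X$ be any admissible L\'evy process. The following are equivalent.
\begin{itemize}
\item[(i)] The family $\eps\Lex$ satisfies an LDP in $(\D,\dist)$ with some speed and some nondegenerate good rate function.
\item[(ii)] One of $X$ and $-X$ has no negative jumps, and its Laplace exponent varies regularly at infinity with index in $(1,2]$.
\end{itemize}
The analogue of \textup{(i)} in the J1 topology holds if and only if $\Pi=0$.
\end{theorem}

Without regular variation, the large deviations of a one-sided process can still be described, provided that the action functional is allowed to depend on $\eps$. Let
\[
I_\psi(f)=\int_0^1\psi^*(f_\dn'(s))\dd s\quad\text{if }f\in\Hex,\qquad I_\psi(f)=\infty\quad\text{otherwise},
\]
and let $A^\eta=\{f\in\D:\dist(f,A)<\eta\}$.

\begin{theorem}[Uniform bounds without regular variation]\label{thm:unif}
Let $X$ be admissible, without negative jumps, and with $\Pi\ne0$. For every $\eta\in(0,1)$ there is $C<\infty$ such that, for every $\eps\le1/C$ and every Borel set $A\subset\D$,
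\begin{align}
\bP(\eps\Lex\in A)&\le C\exp\Big(-\inf_{f\in A^\eta}I_\psi\big((1-\eta)f/\eps\big)\Big),\label{eq:U}\\
\bP(\eps\Lex\in A^\eta)&\ge C^{-1}\exp\Big(-\inf_{f\in A}I_\psi\big((1+\eta)f/\eps\big)\Big).\label{eq:L}
\end{align}
\end{theorem}

The J1 topology distinguishes one large jump from a cluster of small ones, so the tail of $\Pi$ now matters. For $\kappa\in[0,\infty]$, consider the condition
\begin{equation}\label{eq:kappa}
\lim_{x\to\infty}\frac{-\log\Pi([x,cx])}{\psi^*(x)}=\kappa\qquad\text{for every }c>1.
\end{equation}
It holds with $\kappa=0$ for stable and tempered stable processes, and with $\kappa=\infty$ when the jumps are bounded. With the convention $\infty\cdot0=0$, let
\[
I_\kappa(f)=I(f)+\kappa\sum_t\Delta f(t)^{\alpha'}\quad\text{if $f\in\Hex$ and $f(0)=0$},\qquad I_\kappa(f)=\infty\quad\text{otherwise}.
\]

\begin{theorem}[The J1 topology]\label{thm:J1}
Assume \textup{(RV)}, and take the speed $v(\eps)=\psi^*(1/\eps)$.
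\begin{itemize}
\item[(a)] The family $\eps\Lex$ does not satisfy the LDP in the J1 topology, whatever the rate function.
\item[(b)] It satisfies a weak LDP in the J1 topology if and only if \eqref{eq:kappa} holds for some $\kappa\in[0,\infty]$. The rate function is then $I_\kappa$, and every Borel set $A$ satisfies
\begin{equation}\label{eq:metric}
\limsup_{\eps\dn0}\frac{\log\bP(\eps\Lex\in A)}{v(\eps)}\le-\lim_{\delta\dn0}\,\inf\Big\{I_\kappa(f):\inf_{g\in A}\|f-g\|<\delta\Big\}.
\end{equation}
\item[(c)] Under \eqref{eq:kappa}, it satisfies the LDP in the completion $\overline\D$ of $(\D,d_J)$, with the good rate function
$\overline I_\kappa(z)=\lim_{\delta\dn0}\inf\{I_\kappa(f):f\in\D,\ d_J(f,z)<\delta\}$.
\end{itemize}
\end{theorem}

Parts (b) and (c) strengthen the main theorem of \cite{DGM} already in the stable case. They give access to functionals, such as the largest jump, that are not continuous for M1$'$.

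\begin{corollary}[Logarithmic asymptotics for functionals of $\Lex$]\label{cor:func}
\leavevmode
\begin{itemize}
\item[(a)] Under the hypotheses of Theorem \ref{thm:unif}, for every $\eta\in(0,1)$ and all large $x$,
\[
\psi^*((1-\eta)x)\le-\log\bP(\|\Lex\|>x)\le\psi^*((1+\eta)x).
\]
\item[(b)] Assume \textup{(RV)}. Let $\Phi\ge0$ be a $\dist$-continuous functional on $\{f\in\D:f\ge0,f(1)=0\}$ with $\Phi(cf)=c\Phi(f)$ for $c\ge0$, and suppose that $\gamma_\Phi=\max\{\Phi(f):I(f)\le1\}>0$. Then
$-\log\bP(\Phi(\Lex)>x)\sim\gamma_\Phi^{-\alpha'}\psi^*(x)$ as $x\to\infty$.
\item[(c)] Under \textup{(RV)} and \eqref{eq:kappa} with $\kappa<\infty$, we have
$-\log\bP(\max_t\Delta\Lex_t>x)\sim(1+\kappa)\psi^*(x)$.
\end{itemize}
\end{corollary}

\subsection{Large deviation principles for bridges and for the free process}

Let $\br^{(y)}$ be the bridge of $X$ from $0$ to $y$ with unit duration, and let $\br=\br^{(0)}$.

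\begin{theorem}[Bridges and the free process]\label{thm:bridge}
Assume \textup{(RV)}, and take the speed $\psi^*(1/\eps)$.
\begin{itemize}
\item[(a)] If $\eps a_\eps\to a\in\R$, then $\eps\br^{(a_\eps)}$ satisfies the LDP in $(\D,\dist)$, with the good rate function equal to $\En(f)-(a_-)^{\alpha'}$ if $f(1)=a$ and to $\infty$ otherwise.
\item[(b)] The family $(\eps X_t,0\le t\le1)$ satisfies a weak LDP in $(\D,\dist)$ with rate function $\En$. Under \eqref{eq:kappa}, it satisfies a weak LDP in the J1 topology, with the rate function equal to $\En(f)+\kappa\sum_t\Delta f(t)^{\alpha'}$ if $f\in H$ and $f(0)=\Delta f(1)=0$, and to $\infty$ otherwise.
\end{itemize}
\end{theorem}

\subsection{Outline of the proofs and organization of the paper}

We work directly with paths, and use only that the transition densities are continuous, bounded and positive. Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:upper} we show that $\Lex$ lies within a \emph{bounded} uniform distance of a function in $\Hex$ whose action has an exponential moment of order arbitrarily close to $1$. In Section \ref{sec:lower} we make the process follow a given function. The descents are produced by Cram\'er's exponential change of measure, which can only decrease the variance because there are no negative jumps. The ascents are produced by jumps of bounded size. The spatial error is again bounded, so the path can be pinned at time $1$ at a bounded cost. These two sections prove Theorem \ref{thm:unif}.

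Theorems \ref{thm:ldp} and \ref{thm:J1} are proved in Sections \ref{sec:ldp} and \ref{sec:J1}. Section \ref{sec:cons} contains the proofs of Corollary \ref{cor:func} and Theorem \ref{thm:char}, and Section \ref{sec:br} that of Theorem \ref{thm:bridge}. Constants denoted by $C$ may change from line to line and may depend on the law of $X$ and on parameters that have been fixed, but never on $\eps$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Excursions and bridges of L\'evy processes}\label{sec:bridges}

We refer to \cite{UB} for the following facts. If $X$ is admissible, then $X_t$ has a continuous, bounded and strictly positive density $p_t$ for every $t>0$. Its Markovian bridges exist for all durations and endpoints. For $t<1$ and measurable $F\ge0$,
\begin{equation}\label{eq:ac}
\bE\big[F(\br^{(y)}|_{[0,t]})\big]=\bE\Big[F(X|_{[0,t]})\frac{p_{1-t}(y-X_t)}{p_1(y)}\Big]\le\frac{\sup p_{1-t}}{p_1(y)}\,\bE\big[F(X|_{[0,t]})\big],
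\end{equation}
and similarly for other durations. Bridges have exchangeable increments, so the inequality in \eqref{eq:ac} also applies to their increments over $[1-t,1]$. Exchangeability also shows that $(-\br_{(1-t)-})_{0\le t\le 1}$ has the law of $\br$.

The bridge $\br$ attains its infimum at a unique time $\rho\in(0,1)$, at which it is continuous. By \cite[Theorem 4]{UB}, the normalized excursion can be realized as the Vervaat transform
\begin{equation}\label{eq:vervaat}
\Lex_t=\br_{(\rho+t)\bmod1}-\br_\rho,\qquad0\le t\le1.
\end{equation}
This is all that we use about $\Lex$. For stable processes \eqref{eq:vervaat} is due to Chaumont \cite{Cha}, and $\Lex$ is the process studied in \cite{DGM}. For the link with the It\^o measure of a one-sided process, see Miermont \cite{Mie}.

If $X$ has no negative jumps, then (R) holds if and only if $X$ has unbounded variation, that is, $\psi(\lambda)/\lambda\to\infty$; see \cite[Corollary VII.5]{Ber}. In this case $\Lex$ has unbounded variation a.s., by \eqref{eq:ac} and \eqref{eq:vervaat}.

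In particular, (RV) implies (R). It also implies (K). Indeed, by the monotone density theorem, $\psi''(\lambda)=\sigma^2+\int z^2e^{-\lambda z}\Pi(\mathrm dz)$ varies regularly with index $\alpha-2$. By Karamata's Tauberian theorem, $V(r)=\sigma^2+\int_{(0,r]}z^2\Pi(\mathrm dz)$ then varies regularly at $0$ with index $2-\alpha$; see \cite[Section 1.7]{BGT}. Hence $-\log|\bE[e^{iuX_1}]|\ge u^2V(1/|u|)/3=|u|^{\alpha+o(1)}$ as $|u|\to\infty$.

\subsection{A decomposition of the process}

From here to the end of Section \ref{sec:J1}, $X$ is admissible, has no negative jumps, and $\Pi\ne0$. Fix $\ell>0$ with $\mu=\Pi((\ell,2\ell])>0$, and write
\[
X_t=bt+Y_t+S_t+B_t .
\]
Here $S$ and $B$ are the sums of the jumps with sizes in $(\ell,2\ell]$ and $(2\ell,\infty)$, the process $Y$ is centered, and $Y,S,B$ are independent. The Laplace exponent of $Y$ is
\[
\phi(\lambda)=\frac{\sigma^2\lambda^2}2+\int_{(0,\ell]}(e^{-\lambda z}-1+\lambda z)\,\Pi(\mathrm dz)\ge0 .
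\]
The function $\phi''$ is positive and nonincreasing, with $\phi''(0)<\infty$. Since $Y$ has unbounded variation, $\phi'$ is a bijection of $\R_+$. The conjugate $\phi^*$ is strictly convex and vanishes at $0$, and
\begin{equation}\label{eq:phi}
\phi^*(x)\ge\frac{x^2}{2\phi''(0)},\qquad
\phi^*(\phi'(\lambda))=\lambda\phi'(\lambda)-\phi(\lambda)=\int_0^\lambda s\phi''(s)\dd s\ge\frac{\lambda^2\phi''(\lambda)}2 .
\end{equation}
From $|\psi(\lambda)-\phi(\lambda)|\le C(1+\lambda)$ we get $\psi^*(x)\le\phi^*(x+C)+C$, and the same with $\phi$ and $\psi$ exchanged. So for every $\eta>0$ there is $C$ such that
\begin{equation}\label{eq:compare}
\psi^*(x)\le\phi^*((1+\eta)x)+C,\qquad\phi^*(x)\le\psi^*((1+\eta)x)+C,\qquad x\ge0.
\end{equation}
For $f\in H$ we put $\En_\phi(f)=\int_0^1\phi^*(f_\dn'(s))\dd s$. By convexity, $\En_\phi(cf)\le c\,\En_\phi(f)$ for $0\le c\le1$.

\subsection{The Skorokhod distances and the rate function}\label{sec:top}

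Let $\Gamma(f)$ be the set of points $(t,x)$ with $t\in[0,1]$ and $x$ between $f(t-)$ and $f(t)$. It is an arc, ordered from $(0,0)$ to $(1,f(1))$. As in \cite{DGM}, $\dist(f,g)$ is the infimum of the uniform distances between continuous monotone parametrizations of $\Gamma(f)$ and $\Gamma(g)$, where $\R^2$ carries the maximum norm. The maps $f\mapsto f(1)$, $f\mapsto\|f\|$ and $f\mapsto\|f_-\|$ are $1$-Lipschitz for $\dist$. We also set
\[
d_J(f,g)=\inf_\gamma\big(\|\gamma-\mathrm{id}\|+\|f\circ\gamma-g\|\big),
\]
where $\gamma$ runs over the increasing homeomorphisms of $[0,1]$. The J1 topology is Polish, although $d_J$ is not complete. We have
$\dist(f,g)\le d_J(f,g)\le\|f-g\|$,
and the two Skorokhod topologies have the same Borel sets; see \cite[Chapters 11 and 12]{Whitt} and \cite[Section 2.2]{Vys}.

The \emph{cells} of a subdivision $\pi=(0=t_0<\dots<t_n=1)$ are the intervals $[t_{i-1},t_i]$. Let $f^\pi$ be the continuous function that is affine on each cell, vanishes at $0$, and agrees with $f$ at $t_1,\dots,t_n$. For $f\in H$ we have $f^\pi=(f_\up)^\pi-(f_\dn)^\pi$, so $\En(f^\pi)\le\En(f)$ by Jensen's inequality. The \emph{fall} of $f$ on an interval is the supremum of $f(s)-f(t)$ over $s\le t$ in that interval, where $s=0-$ is allowed if the interval contains $0$.

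\begin{lemma}\label{lem:interp}
If the cells of $\pi$ have length at most $\eta$, and the fall of $f$ on each of them is at most $\delta$, then $\dist(f,f^\pi)\le\eta+\delta$.
\end{lemma}

\begin{proof}
Let $y,y'$ be the values of $f^\pi$ at $t_{i-1},t_i$. If $y>y'$, then on this cell $f$ takes its values in $[y-\delta,y'+\delta]$, and we put $g=f^\pi$ there. If $y\le y'$, we put $g(t)=(y\vee\sup_{[t_{i-1},t]}f)\wedge y'$. In both cases $|g-f|\le\delta$. On a cell of the second kind, $g$ and $f^\pi$ both increase from $y$ to $y'$, so their arcs can be traversed with equal heights. Hence $\dist(g,f^\pi)\le\eta$.
\end{proof}

In particular, for $f\in H$ we have $\dist(f,f^\pi)\to0$ as the mesh of $\pi$ tends to $0$.

\begin{lemma}\label{lem:good}
For $c,c'<\infty$, the set $\{f:\En(f)\le c,\ |f(1)|\le c'\}$ is compact in $(\D,\dist)$. Consequently $\En$ is a rate function and $I$ is a good rate function on this space.
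\end{lemma}

\begin{proof}
Let $(f_n)$ be a sequence in this set. Along a subsequence, $(f_n)_\dn'$ converges weakly in $L^{\alpha'}$, so $(f_n)_\dn$ converges pointwise to a nondecreasing absolutely continuous $w$ with $\int (w')^{\alpha'}\le c$. The functions $(f_n)_\up$ are distribution functions of measures on $[0,1]$ with bounded masses. Along a further subsequence these measures converge weakly to a measure with distribution function $u$. Then $f=u-w$ belongs to the set, and $f_n(t)\to f(t)$ for $t=1$ and for a dense set of $t$. By H\"older's inequality, the falls of $f_n$ and $f$ on intervals of length $\eta$ are at most $c^{1/\alpha'}\eta^{1/\alpha}$. Lemma \ref{lem:interp}, applied to fine subdivisions made of points of convergence, gives $\dist(f_n,f)\to0$. The last assertion follows because $f\mapsto f(1)$ is continuous and $\{f\ge0\}$ is closed.
\end{proof}

If $f\in H$, then $f_+(s)-f_+(t)\le f_\dn(t)-f_\dn(s)$ for $s\le t$. Therefore
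\begin{equation}\label{eq:plus}
f_+\in H,\qquad (f_+)_\dn'\le f_\dn',\qquad\Delta f_+\le\Delta f .
\end{equation}
We call a function \emph{simple} if it has the form
\begin{equation}\label{eq:simple}
f=g+\sum_{j=1}^kz_j\one_{[s_j,1]},\qquad k\ge0,\quad z_j>0,\quad0<s_1<\dots<s_k<1,
\end{equation}
where $g$ is continuous and piecewise affine, with $g(0)=0$.

\begin{lemma}\label{lem:simple}
Let $f\in H$ satisfy $f(0)=\Delta f(1)=0$, let $\delta>0$, and let $w=(f_\dn)^\pi$ for some subdivision $\pi$. There is a simple function $\bar f$, which belongs to $\Hex$ if $f$ does, such that
\[
\|\bar f-f\|\le2\delta+\|w-f_\dn\|,\qquad\bar f_\dn'\le w',\qquad\Delta\bar f\le\Delta f\,\one_{\{\Delta f>\delta\}} .
\]
\end{lemma}

\begin{proof}
Write $f_\up=u_1+u_2$, where $u_2$ is the sum of the jumps larger than $\delta$. For a fine enough subdivision $\pi'$ we have $\|u_1^{\pi'}-u_1\|\le2\delta$. Take $\bar f=u_1^{\pi'}+u_2-w$, which satisfies $\bar f(1)=f(1)$. If $f\in\Hex$, replace $\bar f$ by its positive part and use \eqref{eq:plus}.
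\end{proof}

\section{The upper bound}\label{sec:upper}

We first compensate the descents of $Y$ by a piecewise affine function.

\begin{lemma}\label{lem:comp}
Let $h\in(0,1]$. There is a continuous, piecewise affine, nondecreasing function $w$ on $[0,h]$ with $w(0)=0$, depending measurably on $Y|_{[0,h]}$, such that the fall of $Y+w$ on $[0,h]$ is at most $2$ and
\[
\bE\Big[\exp\Big(\theta\int_0^h\phi^*(w'(s))\dd s\Big)\Big]<\infty\qquad\text{for every }\theta\in(0,1).
\]
\end{lemma}

\begin{proof}
Let $R_t=\sup_{s\le t}Y_s-Y_t$ and $\tau=\inf\{t:R_t\ge1\}$. Then $0<\tau<\infty$ a.s., and $R_\tau=1$ because $R$ has no positive jumps. Let $\lambda\ge0$. By time reversal, $R_t$ has the law of $-\inf_{s\le t}Y_s$. Doob's $L^2$ inequality for the submartingale $e^{-\lambda Y/2}$ thus gives $\bE[e^{\lambda R_t}]\le4e^{t\phi(\lambda)}$. Moreover, $e^{\lambda R}$ is a submartingale, since $R_{t+s}\ge R_t-(Y_{t+s}-Y_t)$ and $\phi\ge0$. The maximal inequality, optimized over $\lambda$, yields
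\[
\bP(\tau\le t)\le4\exp\big(-t\phi^*(1/t)\big).
\]
The map $t\mapsto t\phi^*(1/t)$ is a decreasing bijection of $(0,\infty)$, so $\xi=\tau\phi^*(1/\tau)$ satisfies $\bP(\xi\ge x)\le4e^{-x}$. Given $\theta<1$, dominated convergence provides $q>0$ with $\bE[e^{\theta\xi-q\tau}]\le1/2$.

Put $T_0=0$ and $T_{k+1}=T_k+\tau_{k+1}$, where $\tau_{k+1}$ is the time $\tau$ for the process $Y_{T_k+\cdot}-Y_{T_k}$. The corresponding pairs $(\tau_k,\xi_k)$ are i.i.d. Let $n=\max\{k:T_k\le h\}$. Define $w(T_k)=k$ for $k\le n$, with $w$ affine between these times and constant on $[T_n,h]$. The function equal to $k+\sup_{[T_k,t]}Y$ for $t\in[T_k,T_{k+1})$ is nondecreasing, because $R_\tau=1$, and it differs from $Y+w$ by at most $1$. This bounds the fall. Finally, $\int_0^h\phi^*(w')=\xi_1+\dots+\xi_n$, and
\[
\bE\big[e^{\theta(\xi_1+\dots+\xi_n)}\big]\le\sum_{j\ge0}\bE\big[e^{\theta(\xi_1+\dots+\xi_j)+q(h-T_j)}\big]\le2e^{qh}.\qedhere
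\]
\end{proof}

\begin{proposition}[Approximation within a bounded distance]\label{prop:approx}
For every $\theta\in(0,1)$ there is $C<\infty$ with the following property. Let $Z$ be one of $X|_{[0,1]}$, $\br^{(y)}$ with $y\in\R$, and $\Lex$. Then there is a random variable $W\ge0$ such that:
\begin{itemize}
\item[(i)] almost surely there exists $g\in H$, with $g\in\Hex$ if $Z=\Lex$, satisfying
\[
g(0)=0,\qquad\|g-Z\|\le C,\qquad\En_\phi(g)\le W,\qquad\Delta g\le\Delta Z;
\]
\item[(ii)] for every Borel function $\chi:\R_+\to\R_+$ that vanishes on $[0,2\ell]$,
\[
\bE\Big[\exp\Big(\theta W+\theta\sum_t\chi(\Delta Z_t)\Big)\Big]\le C_Z\exp\Big(\int(e^\chi-1)\dd\Pi\Big),
\]
where $C_Z=C/p_1(y)$ if $Z=\br^{(y)}$, and $C_Z=C$ in the other two cases.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $m\ge2$ with $\theta'=\theta m/(m-1)<1$, and cut $[0,1]$ into $m$ equal cells. Suppose first that $Z$ is $X$ or $\br^{(y)}$. Subtract from $Z$ the drift $bt$ and the jumps larger than $\ell$, and apply the construction of Lemma \ref{lem:comp} to the increments of the remaining path on each cell. Concatenating the results gives a continuous nondecreasing $w$ such that the fall of $Z+w$ on $[0,1]$ is at most $2m+|b|$. Let $W_k$ be the integral of $\phi^*(w')$ over the $k$-th cell, and let $W=W_1+\dots+W_m$. If $u$ is the running supremum of $Z+w$, then $g=u-w$ satisfies (i), with $0\le g-Z\le2m+|b|$.

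Let $V_k$ be $W_k$ plus the sum of $\chi(\Delta Z_t)$ over $t\in((k-1)/m,k/m]$. We have
\[
\theta\sum_{k=1}^mV_k=\frac1m\sum_{j=1}^m\theta'\sum_{k\ne j}V_k .
\]
By convexity of the exponential and exchangeability, the expectation in (ii) is at most $\bE[\exp(\theta'(V_1+\dots+V_{m-1}))]$. If $Z=X$, then the independence of $Y$ and $B$ and the exponential formula for Poisson measures bound this by
\[
\bE\big[e^{\theta'W_1}\big]^{m-1}\exp\Big(\int(e^\chi-1)\dd\Pi\Big).
\]
The first factor is finite by Lemma \ref{lem:comp}. Since the last cell is not involved, the case of a bridge follows from \eqref{eq:ac}.

For $Z=\Lex$, use \eqref{eq:vervaat} and keep the variable $W$ of $\br$. Then (ii) holds because $\Lex$ and $\br$ have the same jump sizes. Let $g=u-w$ be the function constructed for $\br$, so that $0\le g(1)\le C$. If $g(1)>0$, multiply $u$ by $w(1)/u(1)<1$. This moves $g$ by at most $C$, preserves the other properties in (i), and makes $g(1)=0$. By \eqref{eq:plus}, the function
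$t\mapsto\big(g((\rho+t)\bmod1)-g(\rho)\big)_+$
then satisfies (i) for $\Lex$, with $4C$ in place of $C$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:U}]
Apply Proposition \ref{prop:approx} with $\theta=1-\eta^2$ and $\chi=0$. If $\eps\Lex\in A$ and $C\eps<\eta$, then $\eps g\in A^\eta$. By \eqref{eq:compare},
\[
\inf_{f\in A^\eta}I_\psi\big((1-\eta)f/\eps\big)\le I_\psi((1-\eta)g)\le\En_\phi(\theta g)+C\le\theta W+C .
\]
Markov's inequality gives the result.
\end{proof}

\section{The lower bound}\label{sec:lower}

The first lemma makes the free process follow a prescribed descent $w$ and a prescribed ascent $u$.

\begin{lemma}\label{lem:track}
There is $K<\infty$ with the following property. Let $0=t_0<\dots<t_n=T\le1$, with all gaps at least $h>0$. Let $u,w$ be nondecreasing functions on $[0,T]$ that vanish at $0$ and are affine on each $[t_{i-1},t_i]$. Put $E=\int_0^T\phi^*(w')$ and $U=u(T)$. Then the event
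\begin{equation}\label{eq:track}
\Big\{\sup_{t\le T}|bt+Y_t+w(t)|\le K,\quad\max_i|S_{t_i}-u(t_i)|\le K\Big\}
\end{equation}
has probability at least
\[
K^{-1}\exp\Big(-E-3\sqrt E-KU\log\frac{2+U}h\Big).
\]
\end{lemma}

\begin{proof}
The two conditions in \eqref{eq:track} are independent. For the first one, let $\lambda$ be the step function with $\phi'(\lambda(t))=w'(t)$, and define a probability measure $\bQ$ by
\[
\log\frac{\mathrm d\bQ}{\mathrm d\bP}=-\int_0^T\lambda\dd Y-\int_0^T\phi(\lambda)\dd t=E-\int_0^T\lambda\dd M,\qquad M=Y+w .
\]
Under $\bQ$, the process $M$ has centered independent increments, with variance $\phi''(\lambda(t))\le\phi''(0)$ per unit time. By Kolmogorov's inequality, $\sup|M|\le2\sqrt{\phi''(0)}$ with $\bQ$-probability at least $3/4$. By \eqref{eq:phi}, the variance of $\int\lambda\dd M$ is $\int\lambda^2\phi''(\lambda)\le2E$, so $|\int\lambda\dd M|\le3\sqrt E$ with $\bQ$-probability at least $7/9$. Hence
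\[
\bP\Big(\sup|M|\le2\sqrt{\phi''(0)}\Big)\ge\tfrac12\exp(-E-3\sqrt E).
\]

For the second one, condition on the successive jump sizes $z_1,z_2,\ldots\in(\ell,2\ell]$ of $S$. Let $n_i$ be the largest integer with $z_1+\dots+z_{n_i}\le u(t_i)$, and let $k_i=n_i-n_{i-1}$, so that $\sum k_i\le U/\ell$. If $S$ jumps exactly $k_i$ times in $(t_{i-1},t_i]$ for each $i$, then $|S_{t_i}-u(t_i)|\le2\ell$ for each $i$. This has conditional probability
\begin{equation}\label{eq:poisson}
e^{-\mu T}\prod_i\frac{(\mu(t_i-t_{i-1}))^{k_i}}{k_i!}\ge e^{-\mu}\Big(\frac{(\mu\wedge1)h}{1+U/\ell}\Big)^{U/\ell}.
\end{equation}
The lemma follows by taking $K$ large enough.
\end{proof}

The second lemma turns a path that is an excursion up to a bounded error into a true excursion. For a process $Z$, we write $Z_{T\cdot}$ for $(Z_{Tt},0\le t\le1)$.

\begin{lemma}\label{lem:close}
Let $\eta\in(0,1/2)$, $T=1-\eta$ and $K>0$. There is $C<\infty$ such that, for $d\in\{\dist,d_J\}$, $f\in\D$ and $\eps,\delta>0$,
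\[
\bP\big(d(\eps\Lex,f)\le\delta+\eta+C\eps\big)\ge C^{-1}\,\bP\Big(d(\eps X_{T\cdot},f)\le\delta,\ \inf_{[0,T]}X\ge-K,\ X_T\le K\Big).
\]
\end{lemma}

\begin{proof}
The density $p_\eta$ is bounded below on $[-K,K]$. By \eqref{eq:ac}, it therefore suffices to prove the inequality with $\br$ in place of $X$. Condition on $\br|_{[0,T]}$, and suppose that the event on the right occurs. The rest of $\br$ is a bridge of duration $\eta$ from some $y\in[-K,K]$ to $0$. Its value at half time has density $z\mapsto p_{\eta/2}(z-y)p_{\eta/2}(-z)/p_\eta(-y)$. So this value lies in $[-K-2,-K-1]$ with probability at least some $2c>0$ that does not depend on $y$. By \eqref{eq:ac} applied to each half of this bridge, there is $K'\ge K$, also independent of $y$, such that it leaves $[-K',K']$ with probability at most $c$.

Thus, with conditional probability at least $c$, we have $\rho\in(T,1)$ and $|\br|\le K'$ on $[T,1]$. In this case put
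\[
\gamma(t)=\frac{(t-1+\rho)_+\wedge T}T .
\]
Then $\|\gamma-\mathrm{id}\|\le\eta$, and \eqref{eq:vervaat} gives $|\Lex_t-\br_{T\gamma(t)}|\le3K'$ for all $t$. The map $\gamma$ is constant only where it equals $0$ or $1$, and $\br_{T\cdot}$ is a.s.\ continuous at these two points. Modifying $\gamma$ slightly near its two flat pieces to make it a homeomorphism, we get $d_J(\eps\Lex,\eps\br_{T\cdot})\le\eta+3K'\eps$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:L}]
Let $\eta\in(0,1/2)$ and $T=1-\eta$. Let $g\in\Hex$ be such that $E_0=\En_\phi(g/T)<\infty$. In this proof the constants do not depend on $g$. By \eqref{eq:phi}, $\int(g_\dn')^2\le CE_0$, so that
\[
U:=g_\up(1)=g_\dn(1)\le C\sqrt{E_0}.
\]
Choose a subdivision $\pi$ on each cell of which the continuous function $t/\eta+g_\dn(t)$ increases by an amount in $[1/2,1]$. Each cell has length at most $\eta$, and the fall of $g$ on it is at most $1$. On a cell of length $r<\eta/4$, the function $g_\dn$ increases by at least $1/4$, so $1/16\le CrE_0$ by the Cauchy--Schwarz inequality. Hence all the cells have length at least $1/(C(1+E_0))$.

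Apply Lemma \ref{lem:track} with the subdivision $T\pi$ and the functions
\[
u(Tt)=(g_\up)^\pi(t),\qquad w(Tt)=(g_\dn)^\pi(t).
\]
By Jensen's inequality, $E\le E_0$. So the intersection of \eqref{eq:track} with $\{B_1=0\}$ has probability at least
\[
C^{-1}\exp\big(-E_0-C\sqrt{E_0}\log(2+E_0)\big)\ge (C')^{-1}\exp(-(1+\eta)E_0).
\]
On this intersection, $|X_{Tt}-g^\pi(t)|\le2K$ for $t\in\pi$, and the fall of $X_{T\cdot}$ on each cell of $\pi$ is at most $2K+1$. Since $g\ge0$ and $g(1)=0$, we get $\inf_{[0,T]}X\ge-4K-1$ and $X_T\le2K$. Lemma \ref{lem:interp}, applied to $\eps X_{T\cdot}$ and to $\eps g$, gives $\dist(\eps X_{T\cdot},\eps g)\le2\eta+(4K+2)\eps$. By Lemma \ref{lem:close},
\[
\bP\big(\dist(\eps\Lex,\eps g)\le3\eta+C\eps\big)\ge C^{-1}\exp(-(1+\eta)E_0).
\]
Finally, $(1+\eta)E_0\le I_\psi((1+\eta)^2g/T)+C$ by convexity and \eqref{eq:compare}. Taking $g=f/\eps$ with $f\in A\cap\Hex$, and starting from a smaller value of $\eta$, we obtain \eqref{eq:L}. This completes the proof of Theorem \ref{thm:unif}.
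\end{proof}

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

In this section and the next we assume (RV), and we write $v=v(\eps)=\psi^*(1/\eps)$. Admissibility was checked in Section \ref{sec:bridges}. The function $\psi^*$ varies regularly with index $\alpha'$ \cite[Theorem 1.8.10]{BGT}, and $\phi^*\sim\psi^*$ by \eqref{eq:compare}. By monotonicity,
\begin{equation}\label{eq:rv}
\phi^*(x/\eps)/v\to x^{\alpha'}\quad\text{and}\quad\psi^*(x/\eps)/v\to x^{\alpha'}\qquad\text{uniformly on compact subsets of }\R_+ .
\end{equation}
By \eqref{eq:phi}, we also have $\liminf\eps^2v>0$. We begin by restating the estimates of the last two sections at this speed.

\begin{lemma}\label{lem:rescale}
Let $Z$ and $W$ be as in Proposition \ref{prop:approx}, and let $c,\delta>0$. There is $\eps_0>0$, not depending on $Z$, such that for $\eps<\eps_0$, almost surely on $\{W\le cv\}$, there is a simple function $f$ with
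\[
\|f-\eps Z\|\le4\delta,\qquad\En(f)\le W/v+\delta,\qquad\Delta f\le\eps\Delta Z\,\one_{\{\eps\Delta Z>\delta\}} .
\]
If $Z=\Lex$, then $f$ can be taken in $\Hex$.
\end{lemma}

\begin{proof}
Choose $m$ with $(2cm)^{1/\alpha'}/m\le\delta$. Let $g$ be given by Proposition \ref{prop:approx}, and let $w$ be the interpolation of $\eps g_\dn$ on $m$ equal cells. By Jensen's inequality, $\int\phi^*(w'/\eps)\le W$. Thus every slope $x$ of $w$ satisfies $\phi^*(x/\eps)\le cmv$. For small $\eps$, \eqref{eq:rv} first gives $x\le(2cm)^{1/\alpha'}$, so that $\|w-\eps g_\dn\|\le\delta$, and then gives $\int(w')^{\alpha'}\le W/v+\delta$. It remains to apply Lemma \ref{lem:simple} to $\eps g$.
\end{proof}

\begin{lemma}\label{lem:tube}
Fix a subdivision $\pi$, a number $M<\infty$ and $T\in[1/2,1]$. There is $K<\infty$ such that, uniformly over the functions $g$ that vanish at $0$ and are affine on the cells of $\pi$ with slopes in $[-M,M]$,
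\[
\bP\big(\|(X-B)_{T\cdot}-g/\eps\|\le K\big)\ge\exp\big(-(\En(g/T)+o(1))v\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:track} with $u(Tt)=g_\up(t)/\eps$, $w(Tt)=g_\dn(t)/\eps$, and a refinement of $T\pi$ whose gaps lie in $[\eps/2,\eps]$. The function $u$ increases by at most $2M$ over each gap, and $S$ is monotone. So $S-u$ is bounded by a constant on the whole of $[0,T]$ on the event \eqref{eq:track}. By \eqref{eq:rv}, $E\le(\En(g/T)+o(1))v$. The other terms in the exponent are $O(\sqrt v+\eps^{-1}\log\eps^{-1})=o(v)$.
\end{proof}

The following upper bound will serve for both topologies.

\begin{proposition}\label{prop:upper}
Let $\kappa\in[0,\infty]$ satisfy $\liminf_{x\to\infty}\big(-\log\Pi([x,\infty))\big)/\psi^*(x)\ge\kappa$; this is always the case for $\kappa=0$. Then \eqref{eq:metric} holds for every Borel set $A$.
\end{proposition}

\begin{proof}
Let $-c_A$ be the right-hand side of \eqref{eq:metric}. We may assume $c_A>0$. Fix $c\in(0,c_A)$ and $\theta\in(0,1)$. Choose $\delta\in(0,1)$ so small that $(1-\delta)^2I_\kappa>c+\delta$ within uniform distance $5\delta$ of $A$. Put $\kappa'=(1-\delta)\kappa$ if $\kappa<\infty$, and $\kappa'=2c\delta^{-\alpha'}$ if $\kappa=\infty$. By hypothesis, $\chi=\kappa'\psi^*\one_{(2\ell,\infty)}$ satisfies $\int(e^\chi-1)\dd\Pi<\infty$. By Proposition \ref{prop:approx}, the inequality
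\begin{equation}\label{eq:budget}
W+\sum_t\chi(\Delta\Lex_t)\le cv
\end{equation}
fails with probability at most $Ce^{-\theta cv}$.

Suppose that \eqref{eq:budget} holds and that $\eps$ is small, and let $f$ be given by Lemma \ref{lem:rescale}. If $0<\kappa<\infty$, then by \eqref{eq:budget} and \eqref{eq:rv} the jumps $z>\delta$ of $\eps\Lex$ lie in a fixed compact interval, so they satisfy $\chi(z/\eps)\ge(1-\delta)^2\kappa z^{\alpha'}v$. If $\kappa=\infty$, then there is no such jump, and $f$ is continuous. In all cases $(1-\delta)^2I_\kappa(f)\le c+\delta$, and therefore $\eps\Lex\notin A$. So $\bP(\eps\Lex\in A)\le Ce^{-\theta cv}$, and we let $\theta\up1$ and $c\up c_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let $F$ be closed for $\dist$. Since $I_0\ge I$, Proposition \ref{prop:upper} with $\kappa=0$ gives
\[
\limsup_{\eps\dn0}v^{-1}\log\bP(\eps\Lex\in F)\le-\lim_{\delta\dn0}\inf_{F^\delta}I=-\inf_FI,
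\]
where the equality holds because $I$ is good \cite[Lemma 4.1.6]{DZ}.

Let $O$ be open, and let $f\in O$ with $I(f)<\infty$. For a fine subdivision $\pi$ we have $f^\pi\in O$ and $I(f^\pi)\le I(f)$. Apply \eqref{eq:L} with $A=\{f^\pi\}$ and with $\eta$ so small that $A^\eta\subset O$. The slopes of $f^\pi$ are bounded, so \eqref{eq:rv} gives
\[
\liminf_{\eps\dn0}v^{-1}\log\bP(\eps\Lex\in O)\ge-(1+\eta)^{\alpha'}I(f).
\]
We conclude by letting $\eta\dn0$.
\end{proof}

\section{The Skorokhod J1 topology}\label{sec:J1}

In this section we prove Theorem \ref{thm:J1}. All three parts use the following local bound, which needs no hypothesis on the tail of $\Pi$.

\begin{lemma}\label{lem:J1lower}
Let $f\in\Hex$ be simple, as in \eqref{eq:simple}, and let $\delta>0$. For every $c>1$ close enough to $1$ and all small $\eps$,
\[
\bP\big(d_J(\eps\Lex,f)<\delta\big)\ge e^{-(I(f)+\delta)v}\prod_{j=1}^k\Pi([z_j/\eps,cz_j/\eps]).
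\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, $T=1-\eta$ and $1<c\le1+\eta$. Consider the event that $B_{T\cdot}$ has exactly $k$ jumps, the $j$-th of which occurs in $(s_j-\eta,s_j]$ and has size in $[z_j/\eps,cz_j/\eps]$. For small $\eps$, its probability is a positive constant times the product in the statement. On this event put
\[
\tilde g(t)=g(t)-\Big(\eps B_T-\sum_jz_j\Big)\frac{(t-s_k)_+}{1-s_k},\qquad\tilde f=\tilde g+\eps B_{T\cdot},
\]
with $\tilde g=g$ if $k=0$. Then $\tilde f\ge f\ge0$ and $\tilde f(1)=0$. Moreover, $d_J(\tilde f,f)\le C_f\eta$ and $\En(\tilde g/T)\le I(f)+C_f\eta$, where $C_f$ depends only on $f$ and $\alpha$.

Condition on $B$ and apply Lemma \ref{lem:tube} to $\tilde g$. With conditional probability at least $\exp(-(I(f)+C_f\eta+o(1))v)$, we have $\|X_{T\cdot}-\tilde f/\eps\|\le K$. This implies $\inf_{[0,T]}X\ge-K$, $X_T\le K$ and $d_J(\eps X_{T\cdot},f)\le C_f\eta+K\eps$. Lemma \ref{lem:close} gives the result if $(C_f+1)\eta<\delta$.
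\end{proof}

We will twice use the simple function
\[
f_0(t)=2(1-t)\one_{[1/2,1]}(t),
\]
which belongs to $\Hex$ and has a single jump, of size $1$.

\subsection{Failure of the full LDP}

Let $g_n=f_0^{\pi_n}$, where the mesh of $\pi_n$ tends to $0$. These are continuous simple functions, with $I(g_n)\le I(f_0)$ and $\dist(g_n,f_0)\to0$. By Lemma \ref{lem:J1lower} with $k=0$, there are $\eps_n\dn0$ such that
\[
\bP\big(d_J(\eps_n\Lex,g_n)<1/n\big)\ge2\exp\big(-(I(f_0)+1)v(\eps_n)\big).
\]
Recall that $\Lex$ has unbounded variation a.s. By inner regularity, the ball in this display contains a J1-compact set $F_n$ which consists of functions of unbounded variation and carries at least half of its probability.

The set $F=\bigcup_nF_n$ is J1-closed. To see this, it suffices to rule out a J1-convergent sequence $h_i\in F_{n_i}$ with $n_i\to\infty$. Its limit would be $f_0$, since $\dist(h_i,f_0)\to0$. The limit would also be continuous, since the jumps of $h_i$ are at most $2/n_i$ in modulus. This is a contradiction.

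Suppose that the LDP holds in the J1 topology with a rate function $\cJ$. The upper bound for $F$ gives $\inf_F\cJ\le I(f_0)+1$. On the other hand, open $\dist$-balls are J1-open. Comparing the lower bound for such a ball with the upper bound of Theorem \ref{thm:ldp} for its closure, and letting the radius tend to $0$, we get $\cJ\ge I$. Since $I=\infty$ on $F$, this is a contradiction, and (a) is proved.

\subsection{The weak LDP and the completion}

Assume \eqref{eq:kappa}. For $0<\kappa'<\kappa$ and large $x$ we have $\psi^*(2x)\ge2\psi^*(x)$, and hence
\[
\Pi([x,\infty))\le\sum_{n\ge0}\exp\big(-\kappa'2^n\psi^*(x)\big)\le2\exp(-\kappa'\psi^*(x)).
\]
So Proposition \ref{prop:upper} gives \eqref{eq:metric}. The function $I_\kappa$ is J1-lower semicontinuous, by Lemma \ref{lem:good} and because J1-convergence implies convergence of the values at $0$ and of the ranked jump sizes. Therefore \eqref{eq:metric} implies the upper bound for J1-compact sets. By Lemma \ref{lem:simple}, every $f$ with $I_\kappa(f)<\infty$ is a uniform limit of simple functions $\bar f$ with $I_\kappa(\bar f)\le I_\kappa(f)$. Since $v^{-1}\log\Pi([z/\eps,cz/\eps])\to-\kappa z^{\alpha'}$, Lemma \ref{lem:J1lower} gives the lower bound for J1-open sets. This proves the direct part of (b).

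We pass to the completion as in \cite{BM,Vys}. The level sets of $I_\kappa$ are totally bounded for $d_J$. Indeed, their elements have uniformly bounded variation. So they lie within uniform distance $\delta$ of step functions with a bounded number of jumps and with values in a fixed finite set. Partition $(0,1]$ into $\{1\}$ and finitely many intervals of length at most $\delta$. Two step functions with the same successive values, whose $j$-th jump times lie in the same block for each $j$, are within $d_J$-distance $\delta$. There are finitely many such classes.

The function $\overline I_\kappa$ is lower semicontinuous, and $\{\overline I_\kappa\le c\}$ is contained in the closure of $\{I_\kappa\le c+1\}$ in $\overline\D$. So $\overline I_\kappa$ is good. For an open set $O\subset\overline\D$ we have $\inf_O\overline I_\kappa=\inf_{O\cap\D}I_\kappa$, which gives the lower bound. The upper bound for closed sets follows from \eqref{eq:metric}, the inequality $\overline I_\kappa\le I_\kappa$ and \cite[Lemma 4.1.6]{DZ}. This proves (c).

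\subsection{Necessity of the condition on the L\'evy measure}

Suppose that a weak LDP holds in the J1 topology with a rate function $\cJ$. Put
\[
q_\delta(\eps)=-\frac{\log\bP(d_J(\eps\Lex,f_0)<\delta)}{v(\eps)},\qquad r_c(x)=-\frac{\log\Pi([x,cx])}{\psi^*(x)} .
\]
Let $\underline q$ and $\overline q$ be the increasing limits, as $\delta\dn0$, of $\liminf_{\eps\dn0}q_\delta(\eps)$ and $\limsup_{\eps\dn0}q_\delta(\eps)$. Let $\underline\kappa$ and $\overline\kappa$ be the increasing limits, as $c\dn1$, of $\liminf_{x\to\infty}r_c(x)$ and $\limsup_{x\to\infty}r_c(x)$. We claim that
\begin{equation}\label{eq:chain}
I(f_0)+\overline\kappa\le\overline q\le\cJ(f_0)\le\underline q\le I(f_0)+\underline\kappa .
\end{equation}
The second inequality is the lower bound of the weak LDP, and the fourth follows from Lemma \ref{lem:J1lower}.

For the third, assume $\underline q<\infty$. Choose $\eps_n\dn0$ with $q_{1/n}(\eps_n)\le\underline q+1/n$. Choose a compact subset $F_n$ of the ball of radius $1/n$ around $f_0$ that carries at least half of its probability under the law of $\eps_n\Lex$. For each $N$, the set $\{f_0\}\cup\bigcup_{n\ge N}F_n$ is compact, so the infimum of $\cJ$ over it is at most $\underline q$. Letting $N\to\infty$ gives $\cJ(f_0)\le\underline q$ by lower semicontinuity.

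For the first, fix $\theta\in(0,1)$ and suppose that $d_J(\eps\Lex,f_0)<\delta<1/2$, with $\eps$ small. Then $\Lex$ has a jump with size in $A_\eps=[(1-2\delta)/\eps,(1+2\delta)/\eps]$. Moreover, Lemma \ref{lem:rescale} with $c=I(f_0)$ gives $W\ge c_\delta v$, where
\[
c_\delta=\inf\{I(f):\dist(f,f_0)\le5\delta\}-\delta\xrightarrow[\delta\dn0]{}I(f_0).
\]
If $\Pi(A_\eps)=0$, then $q_\delta(\eps)=\infty$. Otherwise $\chi=-\log\Pi(A_\eps)\,\one_{A_\eps}$ is nonnegative and satisfies $\int(e^\chi-1)\dd\Pi\le1$, so Proposition \ref{prop:approx} gives
\[
\bP\big(d_J(\eps\Lex,f_0)<\delta\big)\le C\big(e^{-c_\delta v}\,\Pi(A_\eps)\big)^\theta .
\]
By \eqref{eq:rv}, it follows that $\overline q\ge\theta(I(f_0)+\overline\kappa)$. This proves \eqref{eq:chain}.

Thus $\overline\kappa=\underline\kappa=:\kappa\in[0,\infty]$. For fixed $c>1$ we have $\limsup r_c\le\kappa$ by monotonicity. For any $c'>1$, the interval $[x,cx]$ is covered by a bounded number of intervals $[y,c'y]$ with $y\ge x$, so $\liminf r_c\ge\liminf r_{c'}$. Letting $c'\dn1$ gives \eqref{eq:kappa}, and completes the proof of Theorem \ref{thm:J1}.\qed

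\section{Consequences, and the characterization theorem}\label{sec:cons}

\subsection{Proof of Corollary \ref{cor:func}}

Take $\eps=1/x$ throughout.

(a) If $f\in\Hex$, then $f_\dn(1)\ge\|f\|$, so $I_\psi(f)\ge\psi^*(\|f\|)$ by Jensen's inequality. Apply \eqref{eq:U} to $\{f:\|f\|>1\}$, and \eqref{eq:L} to the single function $t\mapsto(1+\eta)(1-t)$. For large $x$ this gives
\[
\psi^*((1-\eta)^2x)-\log C\le-\log\bP(\|\Lex\|>x)\le\psi^*((1+\eta)^2x)+\log C .
\]
Since $\psi^*$ is convex and tends to infinity, the constants are absorbed by changing $\eta$.

(b) By homogeneity, the infima of $I$ over $\{\Phi>1\}$ and over $\{\Phi\ge1\}$ both equal $\gamma_\Phi^{-\alpha'}$. So the claim follows from Theorem \ref{thm:ldp}, as in the stable case \cite{DGM}.

(c) If $f$ has a jump of size $z>0$, then $I_\kappa(f)\ge(1+\kappa)z^{\alpha'}$ by Jensen's inequality. The functions $t\mapsto z\frac{1-t}{1-s}\one_{[s,1]}(t)$ approach this bound as $s\dn0$. The set $\{f:\max_{t>0}\Delta f(t)>1\}$ is J1-open, and every function within uniform distance $\delta$ of it has a jump larger than $1-2\delta$. Theorem \ref{thm:J1}(b) concludes the proof.\qed

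\subsection{Proof of Theorem \ref{thm:char}}

Now $X$ is an arbitrary admissible process. By Section \ref{sec:bridges}, the excursion of $-X$ has the law of $(\Lex_{(1-t)-})_{0\le t\le1}$. This time reversal is a $\dist$-isometry of the closed set $\{f(1)=0\}$. It is also a J1-homeomorphism of the J1-closed set $\{f(0)=f(1-)=f(1)=0\}$. So all the assertions of the theorem are unchanged when $X$ is replaced by $-X$.

If $\Pi=0$, then (ii) holds and $\Lex$ is a multiple of the Brownian excursion. It satisfies an LDP for the uniform norm, with a nondegenerate good rate function \cite{Serlet,LeGall}, and hence in both Skorokhod topologies. From now on $\Pi\neq0$. Theorem \ref{thm:ldp} shows that (ii) implies (i). Conversely, assume (i), with speed $v$ and rate function $\cJ$, and put
\[
G(x)=-\log\bP(\|\Lex\|>x).
\]

\begin{lemma}\label{lem:homog}
The function $G$ varies regularly with some index $\beta>0$, and $G(x)\sim c_*v(1/x)$ for some $c_*\in(0,\infty)$.
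\end{lemma}

\begin{proof}
Fix $f_1$ with $0<\cJ(f_1)<\infty$. By \cite[Theorem 4.1.18]{DZ}, $\cJ(f)$ is the supremum, over neighborhoods $O$ of $f$, of the lower limit of $-v(\eps)^{-1}\log\bP(\eps\Lex\in O)$, and also of its upper limit. Let $c>0$, and suppose that $v(\eps/c)/v(\eps)\to k\in[0,\infty]$ along some sequence $\eps\dn0$. Since $\bP(\eps\Lex\in cO)=\bP((\eps/c)\Lex\in O)$, we get
\[
\cJ(cf)=k\,\cJ(f)\qquad\text{whenever $0<k<\infty$ or $0<\cJ(f)<\infty$.}
\]
Taking $f=f_1$ shows that $k(c)=\lim_{\eps\dn0}v(\eps/c)/v(\eps)$ exists and equals $\cJ(cf_1)/\cJ(f_1)$. This function is lower semicontinuous, with $k(1)=1$ and $k(1/c)=1/k(c)$. So it is continuous at $1$. Its definition as a limit then shows that it is finite, positive and multiplicative. Hence $k(c)=c^\beta$ for some $\beta\in\R$, and $\cJ(cf)=c^\beta\cJ(f)$ for all $f$.

We have $\cJ(0)=0$, since $\eps\Lex\to0$ a.s., so $f_1\ne0$. The level sets of $\cJ$ are compact, and hence bounded for $\|\cdot\|$. This forces $\beta>0$, and $\cJ(f)>0$ for every $f\ne0$. By goodness, $c_*=\inf\{\cJ(f):\|f\|\ge1\}$ lies in $(0,\infty)$. By homogeneity, it is also the infimum over $\{\|f\|>1\}$. The LDP now gives $G(x)\sim c_*v(1/x)$, and so $G(cx)/G(x)\to c^\beta$.
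\end{proof}

\begin{lemma}\label{lem:twosided}
The measure $\Pi$ does not charge both half-lines.
\end{lemma}

\begin{proof}
Suppose that it does. We show that arbitrarily narrow spikes have bounded cost, which contradicts goodness.

\emph{Step 1: $G(x)\le Cx\log x$ for large $x$.} Let $S$ be the sum of the jumps of $X$ with sizes in an interval $(\ell,2\ell]$ charged by $\Pi$. The computation \eqref{eq:poisson}, with a single cell, gives $\bP(|S_{1/4}-y|\le2\ell)\ge e^{-Cy\log y}$ for large $y$. The process $X-S$ is independent of $S$, and $p_{1/4}$ is bounded below on compact sets. Hence
\[
p_{1/2}(y)=\bE[p_{1/4}(y-X_{1/4})]\ge e^{-Cy\log y}.
\]
The negative jumps give the same bound for $p_{1/2}(-y)$. The claim follows because $\|\Lex\|=\sup\br-\inf\br\ge\br_{1/2}$, and $\br_{1/2}$ has density $p_{1/2}(y)p_{1/2}(-y)/p_1(0)$.

\emph{Step 2: a high excursion is produced by few jumps.} For $a>0$, write $\br=\br'+\br''$, where $\br''$ is the sum of the jumps of modulus larger than $a$, and let $N$ be the number of these jumps. The process $X'$ obtained by removing such jumps from $X$ satisfies $\log\bE[e^{\pm\lambda X'_1}]\le C_a(1+\lambda^2e^{a\lambda})$ for $\lambda\ge0$. The maximal inequality with $\lambda=(\log x)/(2a)$, and \eqref{eq:ac} on each half of $[0,1]$, give
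\[
\bP(\|\br'\|>x/16)\le C\,\bP\Big(\sup_{t\le1/2}|X'_t|>x/32\Big)\le\exp\Big(-\frac{x\log x}{64a}+o(x)\Big).
\]
By Step 1, we can fix $a$ so small that this is $o(e^{-G(x)})$. Again by \eqref{eq:ac}, $N$ has exponential moments of all orders, so $\bP(N>\delta G(x))=o(e^{-G(x)})$ for every $\delta>0$. Since $\sup\br$ and $-\inf\br$ have the same law, $\bP(\sup\br>x/2)\ge e^{-G(x)}/2$. Hence, for every $\delta>0$ and all large $x$, the event
\[
\mathcal A=\big\{\|\br'\|\le x/16,\ \ \sup\br''>7x/16,\ \ N\le\delta G(x)\big\}
\]
has probability at least $e^{-G(x)}/4$.

\emph{Step 3: these jumps can be moved close together.} By Kallenberg's representation of processes with exchangeable increments \cite[Theorem 16.21]{Kal}, we can write
\[
\br_t=\varsigma B^\circ_t+\sum_i\beta_i(\one_{\{U_i\le t\}}-t),
\]
where the coefficients $(\varsigma,(\beta_i))$, the Brownian bridge $B^\circ$ and the i.i.d.\ uniform variables $(U_i)$ are independent. Thus, given $\br'$ and the chronological list of the jump sizes of $\br''$, the jump times of $\br''$ are the order statistics of $N$ independent uniform variables. The event $\mathcal A$ is determined by these data.

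Fix $h\in(0,1)$ and take $\delta=1/\log(1/h)$. On $\mathcal A$, all the jumps of $\br''$ occur in $(0,h)$ with conditional probability $h^N\ge e^{-G(x)}$. In that case $\br''_h=\br''_1=-\br'_1$. So $\br_0=0$, $\br_h\le x/8$, and $\br_t>3x/8$ for some $t\in(0,h)$. If $\rho\in(0,t)$, replace the time $0$ by $\rho$; if $\rho\in(t,h]$, replace the time $h$ by $\rho$. By \eqref{eq:vervaat}, we see that $\Lex/x$ belongs to
\[
F_h=\big\{f:\ f(t_2)\ge\max(f(t_1),f(t_3))+1/4\text{ for some }t_1<t_2<t_3\le t_1+h\big\}.
\]
Therefore $\bP(\Lex/x\in\overline{F_h})\ge e^{-2G(x)}/4$ for large $x$. The upper bound of the LDP gives $\inf_{\overline{F_h}}\cJ\le2c_*$ for every $h$.

Since $\cJ$ is good, the nested closed sets $\overline{F_h}$ have a common element $f$. The arc $\Gamma(f)$ then contains a sequence of ordered triples of points, whose times all converge to some $t$, and in which the middle point is higher than the other two by at least $1/5$. This is impossible. Indeed, $f$ has one-sided limits at $t$, so near time $t$ the height along $\Gamma(f)$ is arbitrarily close to a monotone function.
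\end{proof}

By Lemma \ref{lem:twosided} and symmetry, we may assume that $X$ has no negative jumps. Lemma \ref{lem:homog} and Corollary \ref{cor:func}(a) show that $\psi^*\sim G$. So $\psi^*$ varies regularly with index $\beta$, and $\beta\ge2$ by \eqref{eq:phi} and \eqref{eq:compare}. For large $\lambda$ we have $\psi(\lambda)=\sup_{x\ge0}(\lambda x-\psi^*(x))$. By \cite[Theorem 1.8.10]{BGT}, $\psi$ varies regularly with index $\beta/(\beta-1)\in(1,2]$. This proves (ii).

Finally, suppose that the analogue of (i) holds in the J1 topology, with $\Pi\ne0$. By the contraction principle, (i) holds with the same speed and rate function. So (RV) holds for $X$ or $-X$, and $v(\eps)\sim\psi^*(1/\eps)/c_*$. This contradicts Theorem \ref{thm:J1}(a).\qed

\section{LDPs for bridges and for the free process}\label{sec:br}

In this section we prove Theorem \ref{thm:bridge}. We assume (RV) and write $v=\psi^*(1/\eps)$.

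\subsection{Bridges}

Consider the finite measures $\nu_\eps=p_1(a_\eps)\,\bP(\eps\br^{(a_\eps)}\in\cdot)$, whose masses are bounded. Let $\En_a(f)=\En(f)$ if $f(1)=a$, and $\En_a(f)=\infty$ otherwise. This is a good rate function by Lemma \ref{lem:good}. We first show that $(\nu_\eps)$ satisfies the bounds of the LDP with rate function $\En_a$.

Let $F$ be closed and let $0<c<\inf_F\En_a$; there is nothing to prove if this infimum is $0$. By the compactness in Lemma \ref{lem:good}, for small $\delta$ no function $f$ satisfies simultaneously
\[
\En(f)\le c+\delta,\qquad|f(1)-a|\le5\delta,\qquad\dist(f,F)\le4\delta .
\]
By Lemma \ref{lem:rescale}, for small $\eps$ the event $\{\eps\br^{(a_\eps)}\in F\}$ therefore forces $W>cv$. Proposition \ref{prop:approx} gives $\nu_\eps(F)\le Ce^{-\theta cv}$ for every $\theta<1$, which is the upper bound.

By Lemma \ref{lem:interp}, it suffices to prove the lower bound around a continuous simple function $f$ with $f(1)=a$. Let $T=1-\eta$, and apply Lemma \ref{lem:tube} to $g(t)=f(t)+(\eps a_\eps-a)t$. Intersecting with $\{B_1=0\}$, we get
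\[
\bP\big(\|X_{T\cdot}-g/\eps\|\le K\big)\ge\exp\big(-(\En(f/T)+o(1))v\big).
\]
On this event $|a_\eps-X_T|\le K$, so the factor $p_\eta(a_\eps-X_T)$ in \eqref{eq:ac} is bounded below. As in Lemma \ref{lem:close}, the remaining bridge stays within a constant distance of $a_\eps$ with probability at least $1/2$. In that case $\|\eps\br^{(a_\eps)}-f\|\le C_f\eta+o(1)$. Letting $\eta\dn0$ gives the lower bound.

Applying both bounds to the whole space, and using Jensen's inequality, we obtain
\[
\lim_{\eps\dn0}v^{-1}\log p_1(a_\eps)=-\inf\En_a=-(a_-)^{\alpha'}.
\]
Dividing $\nu_\eps$ by its mass proves (a).

\subsection{The free process}

The proof of Proposition \ref{prop:upper}, with $Z=X$, gives \eqref{eq:metric} for $\eps X$, with $I_\kappa$ replaced by the J1 rate function in (b). For $\kappa=0$ this requires no hypothesis on the tail of $\Pi$, and that function is at least $\En$. Both rate functions in (b) are lower semicontinuous in their respective topologies, so both upper bounds for compact sets follow.

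For the lower bounds, Lemma \ref{lem:interp} (for M1$'$) and Lemma \ref{lem:simple} (for J1) reduce the problem to a simple function $f$ as in \eqref{eq:simple}, with $k=0$ in the first case. Take $T=1$ and $c=1+\eta$, impose on $B$ the event described at the start of the proof of Lemma \ref{lem:J1lower}, and apply Lemma \ref{lem:tube} to $g$. By independence, for small $\eta$,
\[
\bP\big(d_J(\eps X,f)\le C_f\eta+K\eps\big)\ge e^{-(\En(f)+o(1))v}\prod_{j=1}^k\Pi([z_j/\eps,cz_j/\eps]).
\]
Together with \eqref{eq:kappa} when $k\ge1$, this proves (b).\qed

\end{document}
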